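# Analyticity of the Navier–Stokes–Voigt attractor from one weighted energy estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalantarov, Levant and Titi proved that every solution of the periodic 3D Navier–Stokes–Voigt equations with analytic forcing is asymptotic to a bounded family of analytic functions. We give a short proof by repeating the basic energy estimate with the bounded Fourier weight $\exp\min\{\tau|k|,\gamma t\}$. The analytic approximation is a Fourier partial sum of the solution itself, so no auxiliary equation is needed. The proof also gives exponential convergence and a better lower bound for the radius of analyticity.

## 1. The theorem and its history

Fix $\nu,\alpha,L>0$. The Navier–Stokes–Voigt equations on the torus $(\mathbb R/L\mathbb Z)^3$, with a time-independent force $f$, are

$$
u_t-\alpha^2\Delta u_t-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \nabla\cdot u=0. \tag{1}
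$$

We give the torus total measure one and write mean-zero functions as $u=\sum_k u_ke^{ik\cdot x}$, with $k\in\frac{2\pi}{L}\mathbb Z^3\setminus\{0\}$. Put

$$
\Lambda=(-\Delta)^{1/2},\qquad \lambda_1=(2\pi/L)^2,\qquad \|u\|_s^2=\sum_k|k|^{2s}|u_k|^2 .
$$

Let $V_s$ be the space of real, mean-zero, divergence-free fields with $\|u\|_s<\infty$, and let $V=V_1$. The Gevrey space $G^s_\tau\subset V_s$ has norm $\|e^{\tau\Lambda}u\|_s$. For $\tau>0$ its elements are real analytic.

**Theorem A** (Kalantarov–Levant–Titi [5, Theorem 2]). *Let $\tau_0>0$ and $f\in G^1_{\tau_0}$. There is $\sigma>0$, depending only on $\tau_0$, $\|e^{\tau_0\Lambda}f\|_1$, $\nu$, $\alpha$ and $\lambda_1$, with the following property. For every solution of (1) with $u(0)\in V$ there is $v^\omega\in L^\infty([t_0,\infty);G^2_\sigma)$ such that*

$$
\lim_{t\to\infty}\|u(t)-v^\omega(t)\|_1=0 .
$$

Here $t_0$ is a time after which $u$ stays in a fixed absorbing ball. Our $v^\omega$ is defined and bounded on all of $[0,\infty)$, so $t_0$ will play no role. The dependence on $\tau_0$ is implicit in [5], where the radius is chosen to be at most $\tau_0$.

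### Previous work

Well-posedness of (1) is due to Oskolkov [10]. For the existence and dimension of the global attractor, see [6]. The difficulty in Theorem A is that (1) has no smoothing in finite time, so the Gevrey norms of $u(t)$ may be infinite for all $t$.

The proof in [5] adapts the splitting method of Oliver and Titi [9]; see also Goubet [4]. It has three stages.

1. Auxiliary linear problems give asymptotic approximations of $u$, first in $V_{3/2}$ and then in $V_2$.
2. The low modes of the second approximation drive a new nonlinear equation for the high modes. This is solved in a Gevrey space by Galerkin approximation and a priori estimates.
3. A separate stability argument shows that the resulting function approaches $u$.

Coti Zelati and Gal [2] obtain the $V_2$ approximation in one step, with exponential convergence, and refer to [5] for analyticity. Larios and Titi [7] and Zheligovsky [12] prove persistence of analyticity for Voigt models with analytic initial data. The simplest earlier route to Theorem A that I know is that of [5], with its first stage shortened as in [2].

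### What is new

We replace all three stages by one estimate on $u$ itself. It yields a single inequality, (7) below, which contains both the Gevrey bound and the convergence. We also obtain two improvements on [5]:

- The approximation is explicit and converges at an explicit exponential rate, uniformly for bounded sets of initial data.
- For $\alpha<L$, the lower bound for the radius of analyticity no longer loses a factor $\alpha/L$ (Section 5).

The idea is as follows. Mode $k$ is damped at the rate $\nu|k|^2/(1+\alpha^2|k|^2)$. This rate is bounded above, so it cannot offset the growth of the Foias–Temam weight $e^{t|k|}$ [3]. It is also bounded below, so it can offset a weight that grows no faster than $e^{\gamma t}$, for small $\gamma$. We therefore cap the desired weight $e^{\tau|k|}$ at the rising level $e^{\gamma t}$.

Capping an exponential weight is a classical device in Agmon's decay estimates [1]. The cancellation in Lemma 2 is familiar for uncapped weights [8, 11], and appears with the same exponent $1/2$ in [12, §5.2]. The new step is to let the cap rise at a rate below the damping rate. This turns an estimate that propagates analyticity into one that gives asymptotic analyticity from $H^1$ data.

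## 2. Preliminaries and the quantitative statement

We use only the Picard–Lindelöf theorem, Gronwall's inequality, and the Sobolev embeddings $H^{1/2}\subset L^3$ and $H^1\subset L^6$. By Hölder's inequality, the embeddings give, for mean-zero functions,

$$
\int|g_1|\,|g_2|\,|g_3|\le c\,\|g_1\|_{1/2}\|g_2\|_0\|g_3\|_1 . \tag{2}
$$

By scaling, $c=c_0L^{3/2}$ with $c_0$ absolute. In particular, $b(u,v,w)=\int (u\cdot\nabla)v\cdot w$ is a bounded trilinear form on $V$. Integration by parts and density give $b(u,v,v)=0$.

Define the energy inner product on $V$ by $(u,v)_E=(u,v)_0+\alpha^2(u,v)_1$. With $\beta=(\alpha^2+\lambda_1^{-1})^{1/2}$, we have

$$
\alpha\|u\|_1\le\|u\|_E\le\beta\|u\|_1 . \tag{3}
$$

For $f\in V_{-1}$, equation (1) means

$$
(u',y)_E+\nu(u,y)_1+b(u,u,y)=\langle f,y\rangle\qquad\text{for all }y\in V. \tag{4}
$$

This is an ordinary differential equation in the Hilbert space $V$, whose vector field is a continuous polynomial of degree two. So each $u(0)\in V$ has a unique local solution, which is $C^1$ in time. Taking $y=u$ and using Young's inequality gives $\frac d{dt}\|u\|_E^2+\nu\|u\|_1^2\le\|f\|_{-1}^2/\nu$. By (3) and Gronwall's inequality,

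$$
\|u(t)\|_E^2\le e^{-\nu t/\beta^2}\|u(0)\|_E^2+\frac{\beta^2}{\nu^2}\|f\|_{-1}^2 . \tag{5}
$$

Hence $u\in C^1([0,\infty);V)$.

Let $P_N$ denote the Fourier projection onto the modes $|k|\le N$.

**Theorem 1.** *Suppose that $\tau,F>0$ satisfy*

$$
\|e^{\tau\Lambda}f\|_{-1}\le F,\qquad \sqrt\tau\,F\le\frac{\alpha\nu^2}{16c\beta}. \tag{6}
$$

*Let $u$ solve (1) with $u(0)\in V$, and put*

$$
R=\frac{4\beta F}{\nu},\qquad \gamma=\frac{\nu}{4\beta^2},\qquad T=\frac1{2\gamma}\log\max\Big\{1,\frac{2\|u(0)\|_E}{R}\Big\}.
$$

*Then, for all $t\ge T$, the partial sum $v(t)=P_{\gamma(t-T)/\tau}\,u(t)$ satisfies*

$$
\|e^{\tau\Lambda}v(t)\|_E^2+e^{2\gamma(t-T)}\|u(t)-v(t)\|_E^2<R^2 . \tag{7}
$$

## 3. Proof of Theorem 1

We first show that the weighted nonlinear term is small, whatever the height of the cap.

**Lemma 2.** *Let $\tau>0$, $s\ge0$ and $W=\exp\min\{\tau\Lambda,s\}$. If $u\in V$ and $z=Wu$, then*

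$$
|b(u,u,Wz)|\le c\sqrt\tau\,\|z\|_1^3 .
$$

*Proof.* Since $W$ is bounded on $V$, we may assume that $u$ is a trigonometric polynomial. Put $\phi_k=\min\{\tau|k|,s\}$ and $w_k=e^{\phi_k}$. If $p+q+k=0$, then $|\phi_k-\phi_q|$ is at most $\tau|p|$ and at most $s$. Thus

$$
|\phi_k-\phi_q|\le\phi_p\le\tau|p| . \tag{8}
$$

Since $1-e^{-x}\le\min\{1,x\}\le\sqrt x$ for $x\ge0$, it follows that

$$
|w_k-w_q|\le w_q(w_p-1)\le\sqrt{\tau|p|}\;w_pw_q .
$$

Subtracting $b(u,z,z)=0$, we get

$$
b(u,u,Wz)=i\sum_{p+q+k=0}(w_k-w_q)\,(u_p\cdot q)\,(u_q\cdot z_k).
$$

Let $g=\sum_k|z_k|e^{ik\cdot x}$, so that $\|g\|_1=\|z\|_1$. The last two displays and (2) give

$$
|b(u,u,Wz)|\le\sqrt\tau\sum_{p+q+k=0}|p|^{1/2}|z_p|\,|q||z_q|\,|z_k|
=\sqrt\tau\int(\Lambda^{1/2}g)(\Lambda g)\,g\le c\sqrt\tau\,\|z\|_1^3 .\qquad\square
$$

*Proof of Theorem 1.* By (5), $\|u(T)\|_E^2\le R^2/4+R^2/16<R^2$. Shift time so that $T=0$. With $P=P_{\gamma t/\tau}$, define

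$$
W(t)=\exp\min\{\tau\Lambda,\gamma t\}=e^{\tau\Lambda}P+e^{\gamma t}(I-P),\qquad z(t)=W(t)u(t).
$$

By orthogonality, the left side of (7) equals $\|z(t)\|_E^2$. Since $W(0)=I$, we have $\|z(0)\|_E<R$. We must show that this inequality persists.

Each $W(t)$ is bounded and self-adjoint on $V$. The projection $P$ changes only finitely often on a bounded time interval, and $W$ is continuous at those times. Hence $z$ is continuous and piecewise $C^1$ in $V$, with

$$
z'=Wu'+\gamma(I-P)z .
$$

Taking $y=Wz\in V$ in (4) gives

$$
\frac12\frac d{dt}\|z\|_E^2+\nu\|z\|_1^2=\gamma\|(I-P)z\|_E^2+\langle Wf,z\rangle-b(u,u,Wz).
$$

By (3), the first term on the right is at most $\gamma\beta^2\|z\|_1^2=\frac\nu4\|z\|_1^2$. By (6), the second is at most $F\|z\|_1$. Lemma 2 bounds the third. Therefore

$$
\frac12\frac d{dt}\|z\|_E^2\le-\frac{3\nu}4\|z\|_1^2+F\|z\|_1+c\sqrt\tau\,\|z\|_1^3 . \tag{9}
$$

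At the times when $P$ changes, (9) holds for both one-sided derivatives.

Suppose there is a first time $t_1>0$ with $\|z(t_1)\|_E=R$. The left derivative of $\|z\|_E^2$ at $t_1$ is then nonnegative. But (3) and (6) give

$$
\frac{4F}\nu=\frac R\beta\le\|z(t_1)\|_1\le\frac R\alpha\le\frac{\nu}{4c\sqrt\tau}.
$$

So at $t_1$ each of the last two terms in (9) is at most $\frac\nu4\|z\|_1^2$, and the right side of (9) is strictly negative. This contradiction proves (7). $\square$

## 4. Proof of Theorem A

Let $F=\lambda_1^{-1}\|e^{\tau_0\Lambda}f\|_1$, or $F=1$ if $f=0$. Then (6) holds with

$$
\tau=\min\Big\{\tau_0,\Big(\frac{\alpha\nu^2}{16c\beta F}\Big)^2\Big\}.
$$

Put $\sigma=\tau/2$, which depends only on the permitted quantities. Define the piecewise continuous function $v^\omega$ by $v^\omega(t)=0$ for $t<T$ and $v^\omega(t)=v(t)$ for $t\ge T$. Since $re^{\tau r/2}\le\tau^{-1}e^{\tau r}$ for $r\ge0$, inequalities (3) and (7) give

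$$
\sup_{t\ge0}\|e^{\sigma\Lambda}v^\omega(t)\|_2\le\frac R{\alpha\tau},\qquad
\|u(t)-v^\omega(t)\|_1\le\frac R\alpha\,e^{-\gamma(t-T)}\quad(t\ge T).\qquad\square
$$

## 5. Consequences

**The attractor is analytic.** Assume (6), and let

$$
K=\{y\in V:\|e^{\tau\Lambda}y\|_E\le R\}.
$$

This set is closed in $V$ by Fatou's lemma. The time $T$ is bounded on bounded sets of initial data, so by (7) the set $K$ attracts every bounded subset of $V$ at the exponential rate $\gamma$.

Let $S(t)$ be the solution semigroup, and let $\mathcal A\subset V$ be bounded with $S(t)\mathcal A=\mathcal A$ for all $t\ge0$. For every large $t$, each point of $\mathcal A=S(t)\mathcal A$ lies within distance $Ce^{-\gamma t}$ of $K$, with $C$ independent of $t$. Hence $\mathcal A\subset K$. In particular, the global attractor and all stationary solutions lie in the bounded subset $K$ of $G^1_\tau$.

**The radius of analyticity.** As in [5, §5], suppose that $f\ne0$ has finitely many modes, say $f=P_\kappa f$. Define the absorbing radius $M_1$ and the Kolmogorov length $\ell_K$ used there by

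$$
M_1=\frac{2\beta\|f\|_{-1}}{\alpha\nu},\qquad \ell_K^4=\frac{\nu^2}{M_1^2}.
$$

Then (6) holds with $F=2\|f\|_{-1}$ and

$$
\tau=\min\Big\{\frac{\log2}{\kappa},\ \frac{L}{256\,c_0^2}\Big(\frac{\ell_K}L\Big)^4\Big\}.
$$

For forcing supported below the frequency cutoff, the lower bound in [5] is of order

$$
\min\{L,\alpha,L^{1/3}\alpha^{2/3}\}\,(\ell_K/L)^4 .
$$

Ours replaces this minimum by $L$. In both bounds, $\ell_K$ still depends on $\alpha$ through $M_1$.

**Forces of finite smoothness.** The same proof gives [5, Theorem 1]: *if $m\ge2$ and $f\in V_{m-2}$, then every solution is asymptotic in $V$ to a function in $L^\infty([0,\infty);V_m)$.*

To see this, replace the symbol $\tau r$, where $r=|k|$, by

$$
\psi(r)=(m-1)\log\Big(1+\frac{\tau r}{m-1}\Big).
$$

This function is increasing, subadditive and at most $\tau r$. So (8), and with it Lemma 2, holds for $\phi_k=\min\{\psi(|k|),s\}$. Since $\psi(r)\to\infty$, the projection $P$ onto the modes with $\psi(|k|)\le\gamma t$ changes only finitely often on bounded time intervals.

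Section 3 uses no other property of the symbol. Thus Theorem 1 holds with $e^{\psi(\Lambda)}$ in place of $e^{\tau\Lambda}$, and with $v(t)$ the partial sum of $u(t)$ over $\psi(|k|)\le\gamma(t-T)$.

For $f\in V_{m-2}$, the norm $\|e^{\psi(\Lambda)}f\|_{-1}$ stays bounded as $\tau\to0$, so (6) can be met by taking $\tau$ small. For this $\tau$, the bound on $\|e^{\psi(\Lambda)}v\|_E$ in (7) controls $\|v\|_m$, and $\|u-v\|_1$ again decays exponentially. Extending $v$ by zero to $[0,T)$ gives the required function.
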